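\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Weyl tessellations by counting ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vectors $y_1,\ldots,y_n\in\R^d$ define a conical tessellation of type $A_{n-1}$,
cut out by the hyperplanes $(y_i-y_j)^\perp$, and one of type $B_n$, cut out by
$(y_i\pm y_j)^\perp$ and $y_i^\perp$. Under a general position assumption, Godland
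and Kabluchko counted the cones and faces of these tessellations and computed the
expected face numbers and size functionals of a uniformly chosen cone. We give a
short, self-contained proof of all these formulas, for both types at once. It uses
no duality, characteristic polynomials or Euler characteristic. The key step is to
replace general position by the condition that no non-zero linear functional
produces $d$ ties among the vectors. This condition passes directly to
subconfigurations, faces and random sections, so that a single induction, which
follows a recurrence of Cover, yields every formula.
\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

\subsection{Introduction}
In this note a \emph{cone} is the solution set of finitely many weak homogeneous
linear inequalities. Its \emph{faces} arise by turning some of the inequalities
into equations. We write $\cF_k(C)$ for the set of $k$-dimensional faces of a cone
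$C$, and $f_k(C)$ for their number. Finitely many linear hyperplanes divide $\R^d$,
$d\ge1$, into open regions. The closures of these regions form a \emph{conical
tessellation}, and their faces are called the faces of the tessellation.

Schl\"afli~\cite{Schlaefli} proved that $n$ hyperplanes in general position produce
$2\sum_{i<d}\binom{n-1}{i}$ cones. Cover and Efron~\cite{CoverEfron} and Hug and
Schneider~\cite{HugSchneider} went on to compute mean values for a cone picked at
random from such a tessellation. Godland and Kabluchko~\cite{GK} found counterparts
of these results for two families of hyperplanes modelled on the reflection
arrangements of types $A_{n-1}$ and $B_n$. These hyperplanes are far from being in
general position, and the proofs in~\cite{GK} are long.

Our aim is to derive the main theorems of~\cite{GK} (Theorems 1.1--1.8 in the arXiv
version), under the original hypotheses, from elementary linear algebra and
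convexity. They are restated below as Theorems~\ref{thm:A}--\ref{thm:randomB},
beginning with type $A_{n-1}$.

\subsection{Type \texorpdfstring{$A_{n-1}$}{A}: Number of cones and faces}
For $y_1,\ldots,y_n\in\R^d$, the hyperplanes $(y_i-y_j)^\perp$, $i<j$, generate the
\emph{Weyl tessellation} $\cW^A(y_1,\ldots,y_n)$. The hypothesis is the following.
\begin{itemize}
\item[(A1)] We have $n\ge d+1$ and, after every renumbering of $y_1,\ldots,y_n$,
any $d$ of the differences $y_1-y_2,\ldots,y_{n-1}-y_n$ are linearly independent.
\end{itemize}
Let $\stirling{n}{k}$ be the coefficient of $t^k$ in $t(t+1)\cdots(t+n-1)$, let
$\stirlingsec{n}{m}$ be the number of partitions of an $n$-element set into $m$
non-empty blocks, and put
\[
D^A(n,d):=2\left(\stirling{n}{n-d+1}+\stirling{n}{n-d+3}+\ldots\right).
\]

\begin{theorem}\label{thm:A}
Under \textup{(A1)}, the tessellation $\cW^A(y_1,\ldots,y_n)$ has $D^A(n,d)$ cones.
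For $1\le k\le d$, the number of its $k$-faces is
$\stirlingsec{n}{n-d+k}D^A(n-d+k,k)$.
\end{theorem}

\subsection{Type \texorpdfstring{$B_n$}{B}: Number of cones and faces}
The tessellation $\cW^B(y_1,\ldots,y_n)$ is generated by the hyperplanes
$(y_i\pm y_j)^\perp$, $i<j$, together with all $y_i^\perp$. Here the hypothesis is
as follows.
\begin{itemize}
\item[(B1)] We have $n\ge d$ and, after every renumbering of $y_1,\ldots,y_n$ and
every change of their signs, any $d$ of the vectors
$y_1-y_2,\ldots,y_{n-1}-y_n,y_n$ are linearly independent.
\end{itemize}
Let $B[n,k]$ be the coefficient of $t^k$ in $(t+1)(t+3)\cdots(t+2n-1)$, and put
\begin{align*}
D^B(n,d)&:=2\big(B[n,n-d+1]+B[n,n-d+3]+\ldots\big),\\
B\{n,m\}&:=\sum_{s=m}^n\binom ns\stirlingsec{s}{m}2^{s-m}.
\end{align*}

\begin{theorem}\label{thm:B}
Under \textup{(B1)}, the tessellation $\cW^B(y_1,\ldots,y_n)$ has $D^B(n,d)$ cones.
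For $1\le k\le d$, the number of its $k$-faces is $B\{n,n-d+k\}\,D^B(n-d+k,k)$.
\end{theorem}

\subsection{Weyl random cones}
Let $L_k$ be a uniformly distributed $k$-dimensional linear subspace of $\R^d$. The
\emph{conical quermassintegrals} of a cone $F$ which is not a linear subspace, and
the \emph{size functionals}~\cite{HugSchneider} of a cone $C$ containing no line,
are
\[
U_j(F):=\tfrac12\,\PP\big(F\cap L_{d-j}\ne\{0\}\big),\qquad
Y_{k,j}(C):=\sum_{F\in\cF_k(C)}U_j(F),\qquad 0\le j<k\le d.
\]
Given random vectors $Y_1,\ldots,Y_n$ in $\R^d$, possibly dependent, the \emph{Weyl
random cones} $\cD_n^A$ and $\cD_n^B$ are drawn uniformly from
$\cW^A(Y_1,\ldots,Y_n)$ and $\cW^B(Y_1,\ldots,Y_n)$, respectively.

\begin{theorem}\label{thm:randomA}
If $Y_1,\ldots,Y_n$ satisfy \textup{(A1)} a.s., then for $1\le j\le k\le d$,
\begin{align*}
\E f_k(\cD_n^A)&=\binom{n-1}{d-k}\frac{n!}{(n-d+k)!}\,
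\frac{D^A(n-d+k,k)}{D^A(n,d)},\\
\E Y_{d-k+j,\,d-k}(\cD_n^A)&=\binom{n-1}{k-j}\frac{n!}{(n-k+j)!}\,
\frac{D^A(n-k+j,j)}{2D^A(n,d)}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:randomB}
If $Y_1,\ldots,Y_n$ satisfy \textup{(B1)} a.s., then for $1\le j\le k\le d$,
\begin{align*}
\E f_k(\cD_n^B)&=\binom{n}{d-k}\frac{2^{d-k}\,n!}{(n-d+k)!}\,
\frac{D^B(n-d+k,k)}{D^B(n,d)},\\
\E Y_{d-k+j,\,d-k}(\cD_n^B)&=\binom{n}{k-j}\frac{2^{k-j}\,n!}{(n-k+j)!}\,
\frac{D^B(n-k+j,j)}{2D^B(n,d)}.
\end{align*}
\end{theorem}

The formulas of~\cite{GK} for intrinsic volumes, angle sums and dual cones are
corollaries of these theorems. Their short derivations are not repeated here.

\subsection{Remarks}
The proof in~\cite{GK} uses polarity and a Farkas-type lemma to pass to the faces
of Weyl chambers in $\R^n$ that are met by a generic subspace. Their number is
quoted from~\cite{KVZarcsine}. It rests on the chamber count of~\cite{KVZ}, and
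hence on characteristic polynomials and Zaslavsky's theorem. The proof also
requires the equivalence of two notions of general position, the number of cones
around each face, and two verifications that the hypothesis survives a projection.
The chamber count has recently been reproved, in the context of random walks, by
Kabluchko and Tarasov~\cite{KT} by wall crossing, and by
Kabluchko~\cite[Section~2]{K} by means of the Euler characteristic. The latter
method needs no general position. Either argument can replace~\cite{KVZ} in the
above scheme, but the remaining steps are then still required.

The work closest to ours is that of Cover~\cite{Cover}. He counted the orderings of
$n$ points induced by linear functionals, that is, the cones of $\cW^A$, by adding
one point at a time. The recurrence in Section~\ref{sec:cones} is his in type $A$,
and for the number of cones of $\cW^A$ alone we claim only a streamlined form of
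his proof. An insertion argument for the related recurrences for absorption
probabilities appears in~\cite{KT}. Grouping faces by their linear hulls is taken
from~\cite[Section~3]{GK}; see also~\cite[Lemma~4.5]{GKbelt}. The use of random
sections for the size functionals comes from~\cite{HugSchneider,GK}, and
Lemma~\ref{lem:faces} is a standard perturbation argument.

Our contribution consists of three simplifications. First, the induction carries a
bound on the number of ties, which is inherited for trivial reasons
(Lemma~\ref{lem:inherit}). Second, it counts non-zero closed cones, so that
interiors and dimensions of cones are examined only once, in $\R^d$. Third, the
multiplicities of the faces cancel and are never computed.

\subsection{Outline of the paper}
Section~\ref{sec:key} contains the two counting formulas on which everything
depends. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in
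Section~\ref{sec:faces}, and Theorems~\ref{thm:randomA} and~\ref{thm:randomB} in
Section~\ref{sec:size}.

\section{Counting cones and faces by means of ties}\label{sec:key}

\subsection{Notation and key formulas}
We fix one of the two types and drop the superscripts $A$ and $B$. Let
$h=(h_1,\ldots,h_n)$, $n\ge1$, be linear forms on a finite-dimensional real vector
space $V$. In type $B$ put $h_0:=0$ and $h_{-i}:=-h_i$. An \emph{ordering} is a
sequence $w=(i_1,\ldots,i_n)$ obtained by permuting $1,\ldots,n$ and, in type $B$,
attaching arbitrary signs. Let $W_n$ be the set of orderings. The two types differ
in the following data:
\[
\begin{array}{c|cccc}
 & I_n & |W_n| & r_n & a_n\\ \hline
\text{type }A & \{1,\ldots,n\} & n! & n-1 & n-1\\
\text{type }B & \{-n,\ldots,n\} & 2^nn! & n & 2n-1
\end{array}
\]
Note that $a_n=|I_{n-1}|$. The \emph{cone of the ordering} $w$ is
\[
K_w:=\begin{cases}
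\{v\in V: h_{i_1}(v)\le\ldots\le h_{i_n}(v)\}&\text{in type }A,\\
\{v\in V: h_{i_1}(v)\le\ldots\le h_{i_n}(v)\le0\}&\text{in type }B.
\end{cases}
\]
Its defining inequalities are $\ell^w_p\le0$, $1\le p\le r_n$, where
$\ell^w_p:=h_{i_p}-h_{i_{p+1}}$ and, in type $B$, $i_{n+1}:=0$. Its faces are
\[
F(w,S):=\{v\in K_w:\ell^w_p(v)=0\text{ for all }p\in S\},\qquad
S\subseteq\{1,\ldots,r_n\}.
\]

Let $b(v)$ be the number of distinct values among the $h_i(v)$ in type $A$, and the
number of distinct non-zero values among the $|h_i(v)|$ in type $B$. We say that
$v$ has $n-b(v)$ \emph{ties}. For example, the values $(2,5,2,-5,0)$ give one tie
in type $A$ and three ties in type $B$. Sorting the values shows that every $v$
lies in some $K_w$, and that
\begin{equation}\label{eq:ties}
\text{the number of ties of }v\in K_w\text{ equals }\#\{p:\ell^w_p(v)=0\}.
\end{equation}
For $0\le d\le r_n$, we call $h$ \emph{$d$-generic} if
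\[
\dim V\ge d\quad\text{and every non-zero }v\in V\text{ has fewer than }d
\text{ ties.}
\]

\begin{proposition}\label{prop:cones}
If $h$ is $d$-generic, then exactly $D(n,d)$ orderings $w$ satisfy $K_w\ne\{0\}$.
\end{proposition}

\begin{proposition}\label{prop:mult}
Let $h$ be $d$-generic, $1\le k\le d$ and $m:=n-d+k$. The number of pairs $(w,S)$
with $|S|=d-k$ and $F(w,S)\ne\{0\}$ is
\[
\binom{r_n}{d-k}\,\frac{|W_n|}{|W_m|}\,D(m,k).
\]
\end{proposition}

Both proofs rely on the following observation.

\begin{lemma}\label{lem:inherit}
Let $h$ be $d$-generic.
\begin{itemize}
\item[(i)] If $1\le d<r_n$, then $(h_1,\ldots,h_{n-1})$ is $d$-generic.
\item[(ii)] Discard $c$ of the forms, where $c\le d$ and $c<n$. For each of them
impose one equation, setting it equal to a retained form (in type $B$, to plus or
minus a retained form, or to $0$). On the subspace $V'$ defined by these equations,
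the retained forms are $(d-c)$-generic.
\end{itemize}
\end{lemma}

\begin{proof}
Discarding one form lowers $n$ by one and $b(v)$ by at most one, so it creates no
ties. This gives (i). In (ii) we have $\dim V'\ge d-c$. For $v\in V'$ the number
$b(v)$ does not change, so the number of ties drops by $c$.
\end{proof}

\subsection{Number of cones: Proof of Proposition~\ref{prop:cones}}
\label{sec:cones}
In both types, $D(n,d)$ is twice the sum of the coefficients of
$t^{n-d+1},t^{n-d+3},\ldots$ in $q_n(t):=(t+a_1)\cdots(t+a_n)$. Hence
\begin{equation}\label{eq:rec}
D(n,0)=0,\qquad D(n,d)=D(n-1,d)+a_nD(n-1,d-1).
\end{equation}
If $r_n\ge1$, then $q_n(-1)=0$, so the even and the odd coefficients of $q_n$ both
add up to $q_n(1)/2=|W_n|/2$. Since $q_n(0)=0$ in type $A$, this gives
$D(n,r_n)=|W_n|$ in both types.

Let $N(h)$ be the number of $w$ with $K_w\ne\{0\}$. If $d=0$, then $V=\{0\}$ and
$N(h)=0$. If $d=r_n\ge1$, then for every $w$ the map
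$(\ell^w_1,\ldots,\ell^w_d):V\to\R^d$ is injective by~\eqref{eq:ties}, and hence
bijective. Thus all $K_w$ are non-zero and $N(h)=|W_n|$. These two cases cover
$n=1$. We proceed by induction on $n$ and may assume that $1\le d<r_n$.

By Lemma~\ref{lem:inherit}, the system $h':=(h_1,\ldots,h_{n-1})$ is $d$-generic on
$V$ and $(d-1)$-generic on each of the $a_n$ subspaces $V_i:=\{h_n=h_i\}$,
$i\in I_{n-1}$. By~\eqref{eq:rec} and the induction hypothesis, it suffices to show
that
\begin{equation}\label{eq:insert}
N(h)=N(h')+\sum_{i\in I_{n-1}}N(h'|_{V_i}).
\end{equation}

Fix $w'\in W_{n-1}$ and let $K$ be its cone with respect to $h'$. It contains no
line: if $v,-v\in K$, then $v$ has $r_{n-1}\ge d$ ties with respect to $h'$, so
$v=0$. The ordering $w'$ arranges the forms $h_i$, $i\in I_{n-1}$, in a chain
$g_1\le\ldots\le g_{a_n}$ valid on $K$. (In type $B$ the chain has $0$ in the
middle, and its right half is the negative of its left half, reversed.) The
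orderings obtained by inserting $n$ into $w'$, or $\pm n$ in type $B$, correspond
to the $a_n+1$ possible positions of $h_n$ in this chain. Their cones are
\[
C_p:=K\cap\{g_p\le h_n\le g_{p+1}\},\qquad 0\le p\le a_n,
\]
where $g_0:=-\infty$ and $g_{a_n+1}:=+\infty$. These cones cover $K$.

Suppose that $K\ne\{0\}$, and let $\alpha$ and $\beta$ be the smallest and the
largest $p$ with $C_p\ne\{0\}$. We claim that, for $1\le p\le a_n$,
\[
C_{p-1}\cap C_p=K\cap\{h_n=g_p\}\ \text{ is non-zero if and only if }\
\alpha<p\le\beta.
\]
The condition is clearly necessary. If it holds, then $h_n-g_p\le0$ at a non-zero
point of $C_\alpha$ and $h_n-g_p\ge0$ at a non-zero point of $C_\beta$. So
$h_n-g_p$ vanishes somewhere on the segment joining these points. This segment lies
in $K$ and avoids the origin because $K$ contains no line. The claim follows.

Thus $\beta-\alpha+1$ of the cones $C_p$ and $\beta-\alpha$ of the cones
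$K\cap V_i$ are non-zero, that is,
\[
\#\{p:C_p\ne\{0\}\}
=\mathbf 1_{\{K\ne\{0\}\}}+\#\{i\in I_{n-1}:K\cap V_i\ne\{0\}\}.
\]
This is also true when $K=\{0\}$. Summing over $w'$ gives~\eqref{eq:insert}.\qed

\subsection{Faces with multiplicity: Proof of Proposition~\ref{prop:mult}}
\label{sec:mult}
An \emph{ordered partition} with $m$ blocks is a sequence $P=(Q_1,\ldots,Q_m)$ of
non-empty subsets of $I_n$ of the following kind. In type $A$, the blocks partition
$I_n$. In type $B$, the $2m$ sets $\pm Q_p$ are pairwise disjoint, and the indices
$1\le i\le n$ lying in none of them are called \emph{null}. Let $F_P$ be the set of
all $v\in V$ for which there are numbers $x_1\le\ldots\le x_m$ with
\[
h_i(v)=x_p\qquad\text{for all }i\in Q_p,\ 1\le p\le m,
\]
where in type $B$ we also require $x_m\le0$ and $h_i(v)=0$ for all null $i$.

The \emph{class} of $P$ consists of the $|W_m|$ ordered partitions
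$P^u:=(Q_{p_1},\ldots,Q_{p_m})$, where $u=(p_1,\ldots,p_m)\in W_m$ and
$Q_{-p}:=-Q_p$. In words, the blocks may be permuted and, in type $B$, negated.

\begin{lemma}\label{lem:class}
Let $h$ be $d$-generic, $1\le k\le d$ and $m=n-d+k$. In each class of ordered
partitions with $m$ blocks, exactly $D(m,k)$ members $P$ satisfy $F_P\ne\{0\}$.
\end{lemma}

\begin{proof}
Choose a member $P$ in which every block $Q_p$ contains a positive index $j_p$.
Retain the forms $h_{j_1},\ldots,h_{j_m}$. Impose the equations $h_i=h_{j_p}$ for
$i\in Q_p\setminus\{j_p\}$, and $h_i=0$ for null $i$. By
Lemma~\ref{lem:inherit}(ii) with $c=n-m=d-k$, the retained forms are $k$-generic on
the resulting subspace. For these forms, the cone of the ordering $u\in W_m$ is
precisely $F_{P^u}$. Now apply Proposition~\ref{prop:cones}.
\end{proof}

Given a pair $(w,S)$ with $|S|=d-k$, cut the sequence $w$ after each position
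$p\in\{1,\ldots,r_n\}\setminus S$. In type $A$ this leaves $m$ pieces. In type $B$
it leaves $m$ pieces and a possibly empty tail after the last cut. The $m$ pieces,
regarded as sets, form an ordered partition $P$, and
\begin{equation}\label{eq:FP}
F(w,S)=F_P.
\end{equation}
To recover $(w,S)$ from $P$, one chooses an order inside each block and, in type
$B$, an order and signs for the null indices. Hence every $P$ arises in this way,
and all members of a class arise equally often. By Lemma~\ref{lem:class}, the
proportion of pairs with $F(w,S)\ne\{0\}$ is therefore $D(m,k)/|W_m|$ within each
class, and so also among all $\binom{r_n}{d-k}|W_n|$ pairs. This proves
Proposition~\ref{prop:mult}.\qed

\section{Number of cones and faces: Proof of Theorems~\ref{thm:A}
and~\ref{thm:B}}\label{sec:faces}

From now on, $V=\R^d$ and $h_i(v)=\langle v,y_i\rangle$. Assumptions (A1) and (B1)
both take the form
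\begin{equation}\label{eq:GP}
d\le r_n\quad\text{and, for every }w,\text{ any }d\text{ of the forms }\ell^w_p
\text{ are linearly independent.}
\end{equation}
So fewer than $d$ of the forms $\ell_p^w$ vanish at any $v\ne0$. In particular, no
$K_w$ contains a line, and $h$ is $d$-generic by~\eqref{eq:ties}. It remains to
identify the objects counted in Section~\ref{sec:key} with the cones and faces of
the tessellation.

\begin{lemma}\label{lem:faces}
Assume~\eqref{eq:GP}. If $F(w,S)\ne\{0\}$, then $F(w,S)$ has dimension $d-|S|$ and
contains a point $v$ with $\ell^w_p(v)<0$ for all $p\notin S$. In particular,
$F(w,S)$ and $w$ determine $S$.
\end{lemma}

\begin{proof}
Take $x\in F(w,S)\setminus\{0\}$ and let $T:=\{p:\ell^w_p(x)=0\}\supseteq S$. Since
$|T|<d$, the forms $\ell^w_p$, $p\in T$, are linearly independent. Choose $z$ with
$\ell^w_p(z)=0$ for $p\in S$ and $\ell^w_p(z)=-1$ for $p\in T\setminus S$. Then
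$v:=x+\varepsilon z$ has the required property for small $\varepsilon>0$. Moreover,
$F(w,S)$ is a neighbourhood of $v$ in the subspace
$\{\ell^w_p=0\text{ for all }p\in S\}$, whose dimension is $d-|S|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
A point avoids all hyperplanes of the tessellation exactly when it has no ties.
Hence the open regions are the non-empty sets among the pairwise disjoint open
convex sets $\{\ell^w_p<0\text{ for all }p\}$, $w\in W_n$. By Lemma~\ref{lem:faces}
with $S=\varnothing$, the cones of the tessellation are thus the non-zero $K_w$,
each occurring for a single $w$. By Proposition~\ref{prop:cones}, there are
$D(n,d)$ of them.

Let $1\le k\le d$ and $m=n-d+k$. By Lemma~\ref{lem:faces} and~\eqref{eq:FP}, the
$k$-faces of the tessellation are the non-zero cones $F_P$, where $P$ has $m$
blocks. Such a face determines $P$. Indeed, by Lemma~\ref{lem:faces} it contains a
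point $v$ with $b(v)=m$. The blocks of $P$ must then be the sets
$\{i\in I_n:h_i(v)=x\}$, where $x$ runs in increasing order through the values of
the $h_i(v)$, $i\in I_n$ (only the negative ones in type $B$).

By Lemma~\ref{lem:class}, the number of $k$-faces is therefore $D(m,k)$ times the
number of classes. In type $A$ there are $\stirlingsec{n}{m}$ classes. In type $B$,
a class is specified by choosing the $s$ indices that are not null, splitting them
into $m$ blocks, and attaching signs up to one overall sign per block. This gives
$\sum_s\binom ns\stirlingsec{s}{m}2^{s-m}=B\{n,m\}$ classes.
\end{proof}

\section{Expected size functionals: Proof of Theorems~\ref{thm:randomA}
and~\ref{thm:randomB}}\label{sec:size}

Fix vectors $y_1,\ldots,y_n$ satisfying~\eqref{eq:GP}, let $\cW$ be their
tessellation, and let $1\le j\le k\le d$. By~\eqref{eq:ties} and~\eqref{eq:GP},
every point with at least $k$ ties lies in one of the finitely many
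$(d-k)$-dimensional subspaces $M$ defined by $k$ equations $\ell^w_p=0$ with a
common $w$. The random subspace $L_k$ a.s.\ meets each $M$ only at the origin.
(Realize $L_k$ as the span of $k$ independent standard Gaussian vectors; their
images in $\R^d/M$ are a.s.\ linearly independent.) Hence the restriction of $h$ to
$L_k$ is a.s.\ $k$-generic.

By Lemma~\ref{lem:faces}, the pairs consisting of a cone of $\cW$ and one of its
$(d-k+j)$-faces correspond bijectively to the pairs $(w,S)$ with $|S|=k-j$ and
$F(w,S)\ne\{0\}$. None of these faces is a linear subspace. Therefore
\begin{align*}
\sum_{C\in\cW}Y_{d-k+j,\,d-k}(C)
&=\frac12\,\E\,\#\big\{(w,S):|S|=k-j,\ F(w,S)\cap L_k\ne\{0\}\big\}\\
&=\frac12\binom{r_n}{k-j}\frac{|W_n|}{|W_{n-k+j}|}\,D(n-k+j,j),
\end{align*}
where the second step is Proposition~\ref{prop:mult} for $h|_{L_k}$, with $(k,j)$
in place of $(d,k)$.

The right-hand side does not depend on $y_1,\ldots,y_n$, and $\cW$ has $D(n,d)$
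cones. Conditioning on $Y_1,\ldots,Y_n$, we obtain
\[
\E Y_{d-k+j,\,d-k}(\cD_n)
=\binom{r_n}{k-j}\frac{|W_n|}{|W_{n-k+j}|}\,\frac{D(n-k+j,j)}{2D(n,d)}.
\]
With the values of $r_n$ and $|W_n|$ inserted, this is the second formula of
Theorems~\ref{thm:randomA} and~\ref{thm:randomB}. The first formula is the special
case $k=d$, because $f_j=2Y_{j,0}$.\qed

\end{document}
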